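# Gradient estimates for stationary harmonic maps from a blow-up of least density

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short proof of F.-H. Lin's interior gradient estimate for stationary harmonic maps into targets without harmonic spheres. Among all blow-up limits we select a singular one of least density. Its concentration set is automatically a linear subspace, and a harmonic sphere is then obtained directly or by one more rescaling. The proof needs no structure theory for defect measures, no $H^1$-compactness theorem and no dimension reduction. The same lemmas also yield Lin's rectifiability theorem and his boundary estimate.

## Introduction

This paper concerns a priori bounds for stationary harmonic maps $u:M\to N$. Throughout, $M$ and $N$ are smooth compact Riemannian manifolds, $M$ may have a boundary, $N$ has none, and $n=\dim M$. One asks for which targets the energy controls the gradient, in the sense that

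$$\sup_K|\nabla u|\le C(M,N,K,E)\quad\text{whenever}\quad\int_M|\nabla u|^2\le E,\tag{0.1}$$

for every compact set $K\subset M\setminus\partial M$. We say that $N$ *carries a harmonic $\mathbb S^l$* if some smooth harmonic map $\mathbb S^l\to N$ is nonconstant. The main theorem of Lin [L] answers the question.

**THEOREM A.** *Let $n\ge3$, and suppose that $N$ carries no harmonic $\mathbb S^l$ with $2\le l\le n-1$. Then every stationary harmonic map $u:M\to N$ is smooth in the interior of $M$ and satisfies* (0.1).

For energy minimizers, results of this kind go back to Schoen and Uhlenbeck [SU], whose argument depends on strong $H^1$-compactness. To obtain compactness for stationary maps, Lin describes the defect measure of a weakly convergent sequence [L, Lemmas 1.5, 1.6] and proves that tangent measures are cones [L, Lemma 1.7]. He applies Federer's dimension reduction to these measures [L, Corollary 1.10] and extracts a two-sphere from a flat one [L, Lemma 3.1]. Theorem A then follows from a second dimension reduction, this time for maps. The later treatments known to us, such as [LW] and [NV], rest on this analysis of defect measures.

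We go directly from the failure of (0.1) to a sphere. Let $\theta$ be the infimum of all positive densities of all blow-up limits. Some limit has energy ratio exactly $\theta$ on every ball about the origin. At any other concentration point of this limit, the ratio is at least $\theta$ at radius zero and tends to $\theta$ at infinity. It is therefore constant, and this forces the concentration set to be a subspace $L$. If $L$ carries no energy, the limit map is a cylinder over the cone on a harmonic sphere. Otherwise $\dim L=n-2$, and one rescaling produces a harmonic $\mathbb S^2$.

This one choice replaces both dimension reductions, the measure theory preceding them, and the compactness theorem between them. We never need to prove that a limit measure is a cone. Since all limits live on flat space, general metrics require no separate discussion. Apart from linear elliptic estimates and the Hardy–Littlewood inequality, we use only the three classical facts recalled in Section 1, each of which is also used in [L].

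Several ingredients are borrowed. Singularities of least density are a familiar subject in minimal surface theory; see for instance [IW]. That points with the density of the vertex give directions of invariance is the standard cone-splitting observation of Federer and Almgren, which also appears in [L, §§1–2]. Lemma 1.1(b), and the choice of a slice by the maximal function in Lemma 2.2, are Lin's ideas. We shorten his extraction of the two-sphere by rescaling at the regularity scale of a whole slab (compare the pointwise scale of [CN]), instead of at a prescribed energy level. Our contribution is to minimize the density over limits of sequences, before any compactness is known, and to observe that this suffices.

We also reprove two companion results of [L]. Neither is needed for Theorem A.

**THEOREM B.** *Suppose that $N$ carries no harmonic $\mathbb S^2$, and let $\phi\in C^2(\partial M,N)$. There are $\delta_0,C>0$, depending only on $M,N,\phi,E$, with the following property. If $u\in C^1(M,N)$ is harmonic, equals $\phi$ on $\partial M$ and has energy at most $E$, then $|\nabla u|\le C$ within distance $\delta_0$ of $\partial M$.*

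**THEOREM C.** *Let $u_i$ be stationary harmonic maps on an open subset of $M\setminus\partial M$. Suppose that $u_i\rightharpoonup u$ in $H^1$ and that $|\nabla u_i|^2dv\rightharpoonup\mu=|\nabla u|^2dv+\nu$. Then the set $\operatorname{spt}\nu\cup\operatorname{sing}u$ and the measure $\nu$ are $(n-2)$-rectifiable. If $N$ carries no harmonic $\mathbb S^2$, then $\nu=0$, so that $u_i\to u$ in $H^1_{\rm loc}$.*

Lin derives his Theorem D, on singular sets, from this compactness and work of Simon. We do not revisit that deduction.

Sections 1 and 2 contain the entire proof of Theorem A. Theorem C is proved in Section 3 and Theorem B in Section 4.

## 1. Preliminaries

Embed $N$ isometrically in a Euclidean space, with second fundamental form $A$. An $H^1$ map $u$ into $N$ is *stationary harmonic* for a metric $g$ if it solves $\Delta_gu+A(u)(\nabla u,\nabla u)=0$ weakly and

$$\int\Big(|\nabla u|^2\operatorname{div}X-2\sum_{a,b}\partial_au\cdot\partial_bu\,\nabla_aX^b\Big)dv=0\tag{1.1}$$

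for all smooth vector fields $X$ with compact support in the interior. Formula (1.1) is written in a $g$-orthonormal frame. Elsewhere, balls, gradients and integrals on $\mathbb R^n$ are Euclidean unless stated otherwise, and $\delta$ denotes the Euclidean metric. The closed set of points near which $u$ is not smooth is $\operatorname{sing}u$. **We put $|\nabla u|=+\infty$ on $\operatorname{sing}u$.**

We recall three facts. In the first two, $\varepsilon_0$ and $C_0$ are positive constants depending only on $n$ and $N$, and $u$ is stationary harmonic on $B_1$ for a smooth metric $g$ with $\|g-\delta\|_{C^2(B_1)}\le\varepsilon_0$. Small balls of $M$ have this form after dilation.

**(I)** *Monotonicity* [P]. The energy of $u$ on a small geodesic ball of radius $r$, multiplied by $e^{C_0r}r^{2-n}$, is nondecreasing in $r$. Moreover, $r^{2-n}\int_{B_r}|\nabla u|^2\le C_0\int_{B_1}|\nabla u|^2$ for $0<r\le1$.

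**(II)** *Small energy regularity* [B], [Sch]. If $\int_{B_1}|\nabla u|^2\le\varepsilon_0$, then $u$ is smooth on $B_{1/2}$ and $|\nabla u|\le C_0$ there. As a consequence, $H^{n-2}(\operatorname{sing}u)=0$ for every stationary harmonic map.

**(III)** *Removable singularities* [SaU]. A smooth harmonic map $\mathbb R^2\to N$ of finite energy extends to a smooth harmonic map $\mathbb S^2\to N$.

Call a sequence $\{u_i\}$ *admissible* if $u_i:B_{R_i}\to N$ is stationary harmonic for a smooth metric $g_i$, and

$$R_i\to\infty,\qquad g_i\to\delta\ \text{ in }C^2_{\rm loc},\qquad|\nabla u_i|^2dx\rightharpoonup\mu$$

for some Radon measure $\mu$ on $\mathbb R^n$. Let $\mathcal M$ be the set of these limits $\mu$. Rescaling the maps shows that $\mathcal M$ is invariant under $\mu\mapsto\mu_{p,r}$, where $\mu_{p,r}(S)=r^{2-n}\mu(p+rS)$. Taking diagonal sequences shows that $\mathcal M$ is closed under weak convergence.

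For an admissible sequence, (1.1) gives

$$\int\operatorname{div}X\,d\mu=2\lim_{i\to\infty}\int\sum_{a,b}\partial_au_i\cdot\partial_bu_i\,\partial_aX^b\,dx,\qquad X\in C_c^\infty(\mathbb R^n,\mathbb R^n).\tag{1.2}$$

The errors caused by the metrics vanish in the limit because the energies are locally bounded.

**LEMMA 1.1.** *Let $\{u_i\}$ be admissible, with limit $\mu$.*

(a) *For each $p$, the ratio $\Theta_\mu(p,r)=r^{2-n}\mu(B_r(p))$ is nondecreasing in $r$. If it is constant, then $(x-p)\cdot\nabla u_i\to0$ in $L^2_{\rm loc}(\mathbb R^n)$.*

(b) *If $e\in\mathbb R^n$ and $\partial_eu_i\to0$ in $L^2_{\rm loc}$, then $\mu$ is invariant under translations along $\mathbb Re$.*

(c) *Put $\Theta_\mu(p)=\lim_{r\to0}\Theta_\mu(p,r)$ and $\Sigma_\mu=\{\Theta_\mu>0\}$. Then $\Sigma_\mu$ is closed, and $\Theta_\mu\ge\varepsilon_0$ on it. On each compact set disjoint from $\Sigma_\mu$, the $|\nabla u_i|$ are uniformly bounded for large $i$. On $\mathbb R^n\setminus\Sigma_\mu$, a subsequence converges in $C^1_{\rm loc}$ to a smooth harmonic map $u$, and $\mu=|\nabla u|^2dx$ there.*

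*Proof.* (a) Take $p=0$. Let $\psi$ be smooth, nonincreasing and compactly supported on $[0,\infty)$, with $\psi=1$ near $0$. For $X=\psi(|x|/r)x$, identity (1.2) reads

$$\frac d{dr}\Big(r^{2-n}\int\psi(|x|/r)\,d\mu\Big)=2r^{-n}\lim_{i\to\infty}\int|\psi'(|x|/r)|\,\frac{|x\cdot\nabla u_i|^2}{|x|}\,dx\ \ge0.\tag{1.3}$$

Letting $\psi$ increase to the indicator function of $[0,1)$ proves monotonicity. If the ratio is constant, the left side of (1.3) vanishes for all $r$. Hence $x\cdot\nabla u_i\to0$ in $L^2_{\rm loc}(\mathbb R^n\setminus\{0\})$. Near the origin we use $\int_{B_s}|x\cdot\nabla u_i|^2\le s^2\int_{B_1}|\nabla u_i|^2$ for $s\le1$.

(b) Take $X=\zeta e$ in (1.2). By the Cauchy–Schwarz inequality, $\int\partial_e\zeta\,d\mu=0$ for every $\zeta\in C_c^\infty$.

(c) If $\Theta_\mu(p)<\varepsilon_0$, then $r^{2-n}\mu(\overline B_r(p))<\varepsilon_0$ for some $r$. By (II), $|\nabla u_i|\le C_0/r$ on $B_{r/2}(p)$ for large $i$. Thus $\mu\le C\,dx$ on that ball, and $\Theta_\mu=0$ there. The equation now bounds $\Delta_{g_i}u_i$, so linear estimates give local $C^{1,\alpha}$ bounds off $\Sigma_\mu$. A $C^1$ limit is weakly harmonic, and hence smooth by the same estimates and bootstrapping. ∎

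## 2. Interior gradient estimates

We begin with the choice of the blow-up limit.

**LEMMA 2.1** (least density). *Suppose that some measure in $\mathcal M$ has a point of positive density. Then there are $\theta>0$ and an admissible sequence $\{u_i\}$, with limit $\mu$, such that $L=\Sigma_\mu$ is a linear subspace,*

$$\mu(B_r)=\theta r^{n-2}\quad\text{for all }r>0,\tag{2.1}$$

*and*

$$x\cdot\nabla u_i\to0,\qquad\partial_eu_i\to0\quad(e\in L)\qquad\text{in }L^2_{\rm loc}.\tag{2.2}$$

*Moreover, either $\mu(L)=0$ or $\dim L=n-2$.*

*Proof.* Let

$$\theta=\inf\{\Theta_\sigma(p):\ \sigma\in\mathcal M,\ p\in\Sigma_\sigma\}\ \ge\varepsilon_0.$$

For each $j$, take a measure and a point of positive density less than $\theta+1/j$. Translating and dilating, we get $\mu_j\in\mathcal M$ with

$$\theta\le\Theta_{\mu_j}(0,r)\le\theta+1/j\qquad\text{for }0<r\le j.$$

A subsequence converges to some $\mu\in\mathcal M$ satisfying (2.1). Let $\{u_i\}$ be admissible with limit $\mu$. For $p\in\Sigma_\mu$ and $r>0$, the definition of $\theta$ and monotonicity give

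$$\theta\le\Theta_\mu(p)\le\Theta_\mu(p,r)\le\lim_{R\to\infty}R^{2-n}\mu(B_{R+|p|})=\theta.$$

By Lemma 1.1(a), $(x-p)\cdot\nabla u_i\to0$ for every $p\in\Sigma_\mu$, including $p=0$. Subtracting, we obtain (2.2) with $L=\operatorname{span}\Sigma_\mu$. By Lemma 1.1(b), $\mu$ is invariant under $L$. Since $0\in\Sigma_\mu$, it follows that $\Sigma_\mu=L$.

Finally, the restriction of $\mu$ to $L$ is translation invariant, so $\mu(L\cap B_r)=c\,r^{\dim L}$ for some $c\ge0$. This is at most $\theta r^{n-2}$ for all $r>0$. Hence $c=0$ or $\dim L=n-2$. ∎

The next lemma deals with the second alternative. Write $x=(y,z)\in\mathbb R^{n-2}\times\mathbb R^2$. Balls in $\mathbb R^{n-2}$ are denoted by $B'$, and $D$ is the closed unit disc in $\mathbb R^2$.

**LEMMA 2.2.** *Let $\{u_i\}$ be admissible, with limit $\mu$. If $\Sigma_\mu=\mathbb R^{n-2}\times\{0\}$ and $\nabla_yu_i\to0$ in $L^2_{\rm loc}$, then $N$ carries a harmonic $\mathbb S^2$.*

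*Proof. Step 1. The slice.* The functions $y\mapsto\int_D|\nabla u_i|^2dz$ are bounded in $L^1(B_2')$, and the functions $y\mapsto\int_D|\nabla_yu_i|^2dz$ tend to zero in $L^1(B_2')$. By (II), the projection of $\operatorname{sing}u_i$ to $\mathbb R^{n-2}$ is a null set. The weak $L^1$ bound for the maximal function therefore gives $\Lambda<\infty$, $\tau_i\to0$ and, for large $i$, points $y_i\in B_1'$ such that $u_i$ is smooth near $\{y_i\}\times D$ and

$$\int_{B_r'(y_i)\times D}|\nabla u_i|^2\le\Lambda r^{n-2},\qquad\int_{B_r'(y_i)\times D}|\nabla_yu_i|^2\le\tau_ir^{n-2}\qquad(0<r\le1).\tag{2.3}$$

*Step 2. The scale.* Put

$$G_i(r)=\sup_{B_r'(y_i)\times D}|\nabla u_i|\ \in[0,\infty].$$

This is nondecreasing in $r$, and finite for small $r$. For fixed $r$ we have $G_i(r)\to\infty$. Otherwise, along a subsequence, $G_i(r)$ is bounded and $y_i\to y_*$. Then $\mu\le C\,dx$ near $(y_*,0)$, although this point lies in $\Sigma_\mu$.

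Let $r_i$ be the largest of the numbers $1,\frac12,\frac14,\dots$ with $r_iG_i(r_i)\le1$. Then $r_i\to0$. By maximality, for large $i$ there is a point $(y_i',z_i)\in B_{2r_i}'(y_i)\times D$ with

$$r_i|\nabla u_i|(y_i',z_i)>\tfrac12.\tag{2.4}$$

The gradients are locally bounded off $\Sigma_\mu$, so $z_i\to0$.

*Step 3. The limit.* Define $v_i(y,z)=u_i(y_i+r_iy,\ z_i+r_iz)$ on $B_{1/(2r_i)}$. By (2.3), a subsequence is admissible, with a limit $\sigma$ satisfying $\sigma(B_1'\times\mathbb R^2)\le\Lambda$, and $\nabla_yv_i\to0$ in $L^2_{\rm loc}$.

We have $|\nabla v_i|\le1$ where $|y|<1$, so $\sigma\le dx$ on the slab $B_1'\times\mathbb R^2$. By Lemma 1.1(b), $\sigma$ is invariant under translations in $y$. Hence $\sigma\le dx$ everywhere, and $\Sigma_\sigma$ is empty.

By Lemma 1.1(c), a subsequence of $\{v_i\}$ converges in $C^1_{\rm loc}(\mathbb R^n)$ to a smooth harmonic map $v$. This map depends only on $z$, and it has finite energy on $\mathbb R^2$ because $\sigma(B_1'\times\mathbb R^2)\le\Lambda$. It is nonconstant because, by (2.4), $|\nabla v_i|>\frac12$ somewhere on $B_2'\times\{0\}$. Now apply (III). ∎

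*Proof of Theorem* A. Recall that $|\nabla u|=\infty$ at singular points. If the theorem fails, there are therefore stationary harmonic maps $w_i$ of energy at most $E$, and points $x_i$ in a compact set $K\subset M\setminus\partial M$, with $|\nabla w_i|(x_i)\ge i$.

Consider the maps $x\mapsto w_i(\exp_{x_i}(x/\sqrt i))$, with the correspondingly rescaled metrics. By (I), their energy on $B_R$ is at most $CER^{n-2}$ for large $i$. So a subsequence is admissible. Their gradients at $0$ are at least $\sqrt i$, so the limit has positive density at $0$ by Lemma 1.1(c).

Let $\{u_i\}$, $\mu$ and $L$ be given by Lemma 2.1. If $\mu(L)>0$, then $\dim L=n-2$, and after a rotation Lemma 2.2 yields a harmonic $\mathbb S^2$.

If $\mu(L)=0$, then $\mu=|\nabla u|^2dx$, where $u$ is the smooth harmonic map on $\mathbb R^n\setminus L$ given by Lemma 1.1(c). Let $z\in L^\perp\cong\mathbb R^{l+1}$ be the orthogonal projection of $x$, so that $l\le n-1$. By (2.2),

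$$u(x)=\omega(z/|z|)$$

for a smooth map $\omega:\mathbb S^l\to N$, which is harmonic because $u$ is. Since $\mu\ne0$, we have $\nabla\omega\not\equiv0$. Since $\mu$ is locally finite and $|\nabla u|^2=|z|^{-2}|\nabla\omega|^2$, we must have $\int_0^1t^{l-2}dt<\infty$. Thus $l\ge2$.

In both cases $N$ carries a harmonic $\mathbb S^l$ with $2\le l\le n-1$, a contradiction. ∎

## 3. Rectifiability of defect measures

Here we blow up at a Lebesgue point of the limiting energy tensor. This device comes from Ambrosio and Soner [AS]; see also [Mo]. We use the tangent plane criterion [Sim, Theorem 11.8]. It says that a Radon measure $\lambda$ is $(n-2)$-rectifiable if, for $\lambda$-a.e. $p$, the measures $\lambda_{p,r}$ converge as $r\to0$ to $cH^{n-2}\lfloor L$, for some $c\in(0,\infty)$ and some $(n-2)$-dimensional subspace $L$.

*Proof of Theorem* C. By (I), the density $\Theta(p)$ of $\mu$, computed with geodesic balls, exists and is finite everywhere. Let $\Sigma=\{\Theta>0\}$. As in Lemma 1.1(c), $\Sigma$ is closed, $\Theta\ge\varepsilon_0$ on $\Sigma$, and $u_i\to u$ in $C^1_{\rm loc}$ off $\Sigma$. Thus $\operatorname{spt}\nu\cup\operatorname{sing}u\subset\Sigma$. The reverse inclusion holds because $\mu=|\nabla u|^2dv$, with $u$ smooth, outside $\operatorname{spt}\nu\cup\operatorname{sing}u$. The lower density bound gives $H^{n-2}\lfloor\Sigma\le C\mu$. Hence $\Sigma$ has volume zero, $\nu=\mu\lfloor\Sigma$, and $\Sigma$ is rectifiable if $\nu$ is.

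Work in a chart. Along a subsequence,

$$\partial_au_i\cdot\partial_bu_i\,dv\rightharpoonup T_{ab}\,\mu,$$

where $T$ is a locally bounded field of positive semidefinite matrices. For $\nu$-a.e. $p$, the point $p\in\Sigma$ is a $\mu$-Lebesgue point of both $T$ and the indicator function of $\Sigma$. Fix such a point, and change coordinates linearly so that $g(p)=\delta$. The Lebesgue property survives because $\mu(B_r(p))$ is comparable to $r^{n-2}$. Put $L=\ker T(p)$.

Let $\eta$ be any weak limit of $\mu_{p,r_j}$ with $r_j\to0$. Then $\eta(B_r)=\Theta(p)r^{n-2}$. A diagonal sequence $v_j(x)=u_{i(j)}(p+r_jx)$ is admissible with limit $\eta$ and satisfies

$$\partial_av_j\cdot\partial_bv_j\,dx\rightharpoonup T_{ab}(p)\,\eta.\tag{3.1}$$

By Lemma 1.1(a) and (3.1), $T(p)x\cdot x=0$ for $\eta$-a.e. $x$. So $\eta$ is carried by $L$. By (3.1) again, $\partial_ev_j\to0$ in $L^2_{\rm loc}$ for $e\in L$, so $\eta$ is invariant under $L$. Therefore $\dim L=n-2$ and

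$$\eta=\Theta(p)\,|B_1'|^{-1}H^{n-2}\lfloor L.$$

This limit does not depend on $\{r_j\}$. By the choice of $p$, it is also the limit of $\nu_{p,r}$. The criterion shows that $\nu$ is rectifiable.

If $\nu\ne0$, such a point $p$ exists, and Lemma 2.2 applied to $\{v_j\}$ gives a harmonic $\mathbb S^2$. ∎

## 4. Boundary gradient estimates

Let $\mathbb H=\{x_n\ge0\}$, $\Gamma=\partial\mathbb H$ and $B_r^+(x)=B_r(x)\cap\mathbb H$. The case $n=2$ is allowed; the variable $y$ of Lemma 2.2 is then absent. In this section harmonic maps are $C^1$ up to $\Gamma$, hence smooth in the interior, and have $C^2$ boundary values $\phi$.

Let $\mathbf n$ be the inner unit normal for $g$, and let $X^\top$ be the part of $X$ tangent to $\Gamma$. If the support of $X$ meets $\Gamma$, the divergence theorem shows that the left side of (1.1) equals

$$\int_\Gamma\Big(\langle X,\mathbf n\rangle\big(|\partial_{\mathbf n}u|^2-|\nabla\phi|^2\big)+2\,\partial_{X^\top}\phi\cdot\partial_{\mathbf n}u\Big),\tag{4.1}$$

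computed in the metric $g$. Suppose that $g$ is $C^2$-close to $\delta$ on $B_1^+$, and put $\kappa=\|\nabla\phi\|_{C^1(\Gamma\cap B_1)}$. Taking $X$ to be a cutoff function times an extension of $\mathbf n$, we get the Rellich inequality

$$\int_{\Gamma\cap B_r}|\partial_{\mathbf n}u|^2\le\frac Cr\int_{B_{2r}^+}|\nabla u|^2+C\kappa^2r^{n-1},\qquad 0<r\le\tfrac12.\tag{4.2}$$

For a harmonic map on Euclidean $\mathbb H$ with constant boundary values, it holds for all $r$, with $\kappa=0$.

We first need boundary versions of (I) and (II). These are known: see [L, Lemmas 4.1, 4.2], where they are credited to W. Y. Ding and to [CL]. We include a proof, whose second half is the point selection argument of [Sch].

**LEMMA 4.1.** *There are $\varepsilon_1\in(0,\varepsilon_0]$ and $C$, depending only on $n$ and $N$, with the following property. Let $u$ be harmonic on $B_1^+$ for a metric with $\|g-\delta\|_{C^2}\le\varepsilon_1$, and put $Q=\int_{B_1^+}|\nabla u|^2+\kappa^2$. Then:*

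(i) *$r^{2-n}\int_{B_r^+(p)}|\nabla u|^2\le CQ$ for $p\in B_{1/2}^+$ and $r\le\frac12$;*

(ii) *if $Q\le\varepsilon_1$, then $|\nabla u|\le8$ on $B_{1/4}^+$.*

*Proof.* (i) Only small radii need attention. First let $p\in\Gamma$. After an affine change of coordinates preserving $\mathbb H$, we may assume $p=0$ and $g(0)=\delta$. Take $\psi$ as in (1.3), equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$, and put

$$F(r)=r^{2-n}\int_{\mathbb H}\psi(|x|/r)|\nabla u|^2.$$

The field $X=\psi(|x|/r)x$ is tangent to $\Gamma$, and $|X|+|g-\delta|\le Cr$ on its support. So the computation of (1.3), with the boundary term (4.1), gives

$$F'(r)\ge-Cr^{2-n}\Big(\int_{B_r^+}|\nabla u|^2+\kappa\int_{\Gamma\cap B_r}|\partial_{\mathbf n}u|\Big)\ge-C_1\big(F(4r)+\kappa^2\big).$$

The second inequality uses $\kappa|\partial_{\mathbf n}u|\le r|\partial_{\mathbf n}u|^2+\kappa^2/r$ and (4.2). Fix a small $R$ with $C_1R\le\frac12$. Clearly $F\le CQ$ on $[R,4R]$. For $r<R$, integration shows that $m=\max_{[r,4R]}F$ satisfies $m\le CQ+\frac12(m+\kappa^2)$. This proves (i) for $p\in\Gamma$.

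Now let $d=\operatorname{dist}(p,\Gamma)>0$. For $r\ge d$, compare with the ball of radius $2r$ about the projection of $p$ to $\Gamma$. For $r<d$, apply (I) in $B_d(p)$.

(ii) Let $p$ maximize $(\frac12-|x|)|\nabla u(x)|$ on $\overline{B_{1/2}^+}$, and suppose that the maximum exceeds $2$. With $\rho=1/|\nabla u(p)|$, we have $|\nabla u|\le2/\rho$ on $B_\rho^+(p)$. Linear $C^{1,\alpha}$ estimates up to the boundary, applied at scale $\rho$, give $|\nabla u|\ge1/(2\rho)$ on $B_{c\rho}^+(p)$, with $c=c(n,N)>0$. This contradicts (i) if $\varepsilon_1$ is small. ∎

Define *boundary admissible* sequences as in Section 1, using harmonic maps on $B_{R_i}^+$ and requiring in addition that $\nabla\phi_i\to0$ in $C^1_{\rm loc}(\Gamma)$. Their limits form a weakly closed class, invariant under dilations and under translations along $\Gamma$.

For such a sequence, (4.2) bounds $\partial_{\mathbf n}u_i$ in $L^2_{\rm loc}(\Gamma)$. So the terms of (4.1) containing $\phi_i$ tend to zero, and

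$$\int\operatorname{div}X\,d\mu\ge2\limsup_{i\to\infty}\int_{\mathbb H}\sum_{a,b}\partial_au_i\cdot\partial_bu_i\,\partial_aX^b\,dx\qquad\text{if }X^n\ge0\text{ on }\Gamma.\tag{4.3}$$

Applying this to $\pm X$ gives (1.2) for fields tangent to $\Gamma$. Consequently Lemma 1.1(a) holds for $p\in\Gamma$, and Lemma 1.1(b) holds for $e\in\Gamma$. For other points $p$, the ratio is monotone when $r<\operatorname{dist}(p,\Gamma)$, so $\Theta_\mu$ and $\Sigma_\mu$ are still defined. By Lemma 4.1(ii), Lemma 1.1(c) holds on $\mathbb H$, with $\varepsilon_1$ in place of $\varepsilon_0$ and with $C^1$ convergence up to $\Gamma$.

*Proof of Theorem* B. If the theorem fails, there are maps $w_i$ as in its statement and points $x_i$ with $\operatorname{dist}(x_i,\partial M)\le1/i$ and $|\nabla w_i(x_i)|\ge i$. Dilate by $\sqrt i$ in boundary normal coordinates centered at the boundary point nearest to $x_i$. By Lemma 4.1(i), a subsequence is boundary admissible. The gradients are unbounded near $0$, so its limit has positive density there.

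Repeat the proof of Lemma 2.1, taking the infimum over boundary admissible limits $\sigma$ and points of $\Sigma_\sigma\cap\Gamma$. We obtain a boundary admissible sequence $\{u_i\}$ satisfying (2.1) and (2.2), where now $L=\Sigma_\mu\cap\Gamma$ is a subspace. As before, $\mu(L)=0$ or $\dim L=n-2$.

Use $X=\psi(|x|/r)e_n$ in (4.3). The right side is zero, because $x\cdot\nabla u_i\to0$. Thus

$$\int\psi'(|x|/r)\,\frac{x_n}{|x|}\,d\mu\ge0\qquad\text{for all }r>0.$$

Since $\psi'\le0$, the measure $\mu$ is carried by $\Gamma$. In particular $\Sigma_\mu=L$. Off $L$ the measure is absolutely continuous, so it is carried by $L$. Hence $\dim L=n-2$, and after a rotation of $\Gamma$ we may take $L=\mathbb R^{n-2}\times\{0\}$.

Steps 1 and 2 of Lemma 2.2 apply with $D$ replaced by the closed upper half-disc. Let $h_i$ be the last coordinate of $z_i$. If $h_i/r_i\to\infty$ along a subsequence, then the rescaled maps are defined on full balls exhausting $\mathbb R^n$, and Step 3 gives a harmonic $\mathbb S^2$.

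Otherwise $h_i/r_i$ is bounded, and we center the rescaling at the projection of $(y_i,z_i)$ to $\Gamma$. A subsequence is then boundary admissible, and the rescaled points from (2.4) remain bounded. Step 3 gives a nonconstant harmonic map $v$ of finite energy on the closed half-plane, constant on the boundary line. Letting $r\to\infty$ in the two-dimensional case of (4.2) shows that $\nabla v=0$ on that line. Extended by its constant boundary value, $v$ is therefore a $C^1$ weakly harmonic map on $\mathbb R^2$, and hence smooth. By (III), we again obtain a harmonic $\mathbb S^2$. Both cases contradict the hypothesis. ∎

## References

[AS] L. Ambrosio and H. M. Soner, A measure theoretic approach to higher codimension mean curvature flows, *Ann. Scuola Norm. Sup. Pisa Cl. Sci.* (4) **25** (1997), 27–49.

[B] F. Bethuel, On the singular set of stationary harmonic maps, *Manuscripta Math.* **78** (1993), 417–443.

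[CL] Y. M. Chen and F.-H. Lin, Evolution of harmonic maps with Dirichlet boundary conditions, *Comm. Anal. Geom.* **1** (1993), 327–346.

[CN] J. Cheeger and A. Naber, Quantitative stratification and the regularity of harmonic maps and minimal currents, *Comm. Pure Appl. Math.* **66** (2013), 965–990.

[IW] T. Ilmanen and B. White, Sharp lower bounds on density for area-minimizing cones, arXiv:1010.5068.

[L] F.-H. Lin, Gradient estimates and blow-up analysis for stationary harmonic maps, *Ann. of Math.* **149** (1999), 785–829.

[LW] F.-H. Lin and C. Y. Wang, *The Analysis of Harmonic Maps and Their Heat Flows*, World Scientific, 2008.

[Mo] R. Moser, Stationary measures and rectifiability, *Calc. Var. Partial Differential Equations* **17** (2003), 357–368.

[NV] A. Naber and D. Valtorta, Rectifiable-Reifenberg and the regularity of stationary and minimizing harmonic maps, *Ann. of Math.* **185** (2017), 131–227.

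[P] P. Price, A monotonicity formula for Yang–Mills fields, *Manuscripta Math.* **43** (1983), 131–166.

[SaU] J. Sacks and K. Uhlenbeck, The existence of minimal immersions of 2-spheres, *Ann. of Math.* **113** (1981), 1–24.

[Sch] R. Schoen, Analytic aspects of the harmonic map problem, *Math. Sci. Res. Inst. Publ.* **2**, Springer, 1984, 321–358.

[Sim] L. Simon, *Lectures on Geometric Measure Theory*, Proc. Centre Math. Anal. **3**, Australian National Univ., 1983.

[SU] R. Schoen and K. Uhlenbeck, A regularity theory for harmonic maps, *J. Differential Geom.* **17** (1982), 307–335.
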